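\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!q}}

\begin{document}

\title[Laurent expansions and quiver Grassmannians]
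{Explicit Laurent expansions and quiver Grassmannians in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We express every Laurent coefficient of every element of the canonical (theta)
basis of an acyclic cluster algebra as an explicit signed sum of products of
binomial coefficients, and we extend the formula to all exchange matrices.
For a rigid representation of any acyclic quiver, a $q$-analogue of the formula
gives the class of each quiver Grassmannian in the unlocalized Grothendieck
ring of varieties. After multiplication by an affine space, the Grassmannian
is piecewise isomorphic to a disjoint union of affine spaces.
\end{abstract}

\maketitle

\section{Introduction}

The Laurent coefficients of a cluster variable attached to an acyclic quiver
are the Euler characteristics of the quiver Grassmannians $\Gr_e(M)$ of a rigid
representation~$M$ \cite{CC,CK}. Caldero and Zelevinsky \cite{CZ} asked for an
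explicit computation of these numbers and carried it out for the Kronecker
quiver, where each of them is a product of two binomial coefficients.
They went on to expand the entire canonical basis of that cluster algebra.

Rank~$2$ is now well understood. There is an alternating formula for the
cluster variables \cite{Lee}, and there are positive formulas for the cluster
variables \cite{LS} and for the greedy basis \cite{LLZ}. In general rank, the
role of the canonical basis is played by the theta functions of Gross, Hacking,
Keel and Kontsevich \cite{GHKK}, which agree with the greedy basis in rank~$2$
\cite{CGM}. They are defined by counting broken lines in a recursively
constructed scattering diagram; see \cite{RS} for the affine types.
For cluster variables there is Gupta's formula \cite{Gupta,LMN}, whose input is
a mutation sequence leading to the variable. It does not apply to the other
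theta functions, which no mutation sequence reaches.

Our first result is a formula for all theta functions, whose only input is the
exchange matrix and the $g$-vector. It can be stated in elementary terms.
Let $B=(b_{ij})$ be an integer $n\times n$ matrix with $r_ib_{ij}=-r_jb_{ji}$
for some positive integers $r_i$, and put $(m,e)=\sum_i r_im_ie_i$.
Suppose for now that $B$ is acyclic, and ordered so that $b_{ij}\geq0$ for $i>j$.
The theta function of $g\in\Z^n$, with principal coefficients, has the form
\[
\vartheta_g=\sum_{e\in\N^n}c_g(e)\,y^e x^{g+Be}.
\]
For $f\leq h$ in the componentwise order on $\N^n$, let
\begin{equation}\label{eq:K}
K(f,h)=\prod_{i=1}^n
\binom{g_i+\sum_{j<i}b_{ij}h_j+\sum_{j>i}b_{ij}f_j}{h_i-f_i},
\end{equation}
where $\binom{m}{k}=m(m-1)\cdots(m-k+1)/k!$ for all $m\in\Z$.
We define \emph{admissible} chains $e^0<\dots<e^\ell$ in $\N^n$ recursively.
A chain with $\ell=0$ is admissible. A chain with $\ell>0$ is admissible if
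\[
(g+Be^\ell,\;e^\ell-e^t)<0
\]
for some $t<\ell$, and the chain $e^0<\dots<e^t$ is admissible for the largest
such~$t$. Theorem~\ref{th:theta} states that
\begin{equation}\label{eq:main}
c_g(e)=\sum_{\substack{0=e^0<\dots<e^\ell=e\\ \text{admissible}}}
(-1)^\ell\,K(e^0,e^1)K(e^1,e^2)\cdots K(e^{\ell-1},e^\ell).
\end{equation}
For a cluster monomial one may sum instead over the chains with $(g,e^t)<0$ for
all $t>0$. Acyclicity is needed only for the product form of~$K$, and
Proposition~\ref{pr:general} supplies the matrix $K$ for an arbitrary~$B$.

Our second result concerns the varieties behind these numbers. Cerulli Irelli,
Esposito, Franzen and Reineke \cite{CEFR} conjecture that $\Gr_e(M)$ has a cell
decomposition whenever $M$ is rigid. They prove this in finite and affine type,
extending \cite{CE}, and Rupel and Weist \cite{RW} prove it in rank~$2$.
For a general acyclic quiver, $\Gr_e(M)$ is known to have algebraic cohomology
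\cite{CEFR} and a counting polynomial \cite{Qin,CEFR}. Hall algebra methods
compute this polynomial as a sum of rational functions in~$q$ with poles at
$q=1$ \cite{CR,Fei}.

We show that it is given by a $q$-analogue $P_{d,e}(q)$ of our formula, which
has no such poles (Theorem~\ref{th:formula}). We then prove, for every acyclic
quiver and every rigid $M$ of dimension~$d$, that
\[
[\Gr_e(M)]=P_{d,e}(\LL)
\]
in the Grothendieck ring of varieties, where $\LL=[\A^1]$. We also prove that
$\Gr_e(M)\times\A^k$ is piecewise isomorphic to a disjoint union of affine
spaces for large~$k$ (Theorem~\ref{th:cells}). Both statements are predicted
by the conjecture, and neither is a formal consequence of the Hall algebra
computation. That computation inverts $\LL$, which is a zero divisor, and even
varieties of equal class need not be piecewise isomorphic \cite{Borisov}.
We do not prove the conjecture itself, and the sum \eqref{eq:main} is not free
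of cancellation.

The proofs build on several known ideas. Solving a factorization problem by a
sum over chains is Reineke's resolution of the Harder--Narasimhan recursion
\cite{Reineke}. Combining it with a vanishing condition at a distinguished
stability parameter is the mechanism of the attractor tree formula for
Donaldson--Thomas invariants \cite{Mozgovoy}. The conjugation identity
\eqref{eq:conj} is a version of those of Nagao \cite{Nagao} and Bridgeland
\cite{Bridgeland}. To avoid denominators we use flips of pairs in the manner of
Thaddeus \cite{Thaddeus}, together with a generalization of the smooth models
of Engel and Reineke \cite{ER}.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:formula} computes
the polynomials $P_{d,e}$, and Section~\ref{sec:cells} proves the geometric
statements. Section~\ref{sec:theta}, which is independent of
Sections~\ref{sec:formula} and~\ref{sec:cells}, treats the canonical basis.

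\section{Some background}\label{sec:background}

We work over $\C$. Let $Q$ be an acyclic quiver with vertices $1,\dots,n$ and
$a_{ij}$ arrows from $i$ to~$j$, numbered so that $a_{ij}=0$ unless $i<j$.
Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\Z^n$, and put
$|e|=\sum_ie_i$. For representations $F$ and $N$, the map
\[
\partial\colon C^0(F,N)=\bigoplus_i\Hom(F_i,N_i)\longrightarrow
C^1(F,N)=\bigoplus_{a\colon i\to j}\Hom(F_i,N_j)
\]
given by $(\partial u)_a=N_au_i-u_jF_a$ has kernel $\Hom(F,N)$ and cokernel
$\Ext^1(F,N)$. The difference of their dimensions is the Euler form
\[
\eu{f}{e}=\sum_if_ie_i-\sum_{i,j}a_{ij}f_ie_j,
\qquad f=\dim F,\quad e=\dim N.
\]
We evaluate linear functions on representations through their dimension
vectors.

A representation $M$ of dimension $d$ is \emph{rigid} if $\Ext^1(M,M)=0$.
In that case the projective variety $\Gr_e(M)$ of subrepresentations of
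dimension $e$ is empty or smooth of pure dimension $\eu{e}{d-e}$ \cite{CR}.
If we put
\begin{equation}\label{eq:dictionary}
b_{ij}=a_{ji}-a_{ij},\qquad g_i=-\eu{\alpha_i}{d},
\end{equation}
then $\sum_e\chi(\Gr_e(M))x^{g+Be}$ is a cluster monomial of the
coefficient-free cluster algebra of~$B$, and every non-initial cluster variable
arises in this way \cite{CK}. (The matrix used in \cite{CZ} is $-B$, which
defines the same algebra.)

A map between constructible sets is \emph{constructible} if its graph is.
We write $X\approx Y$ if there is a constructible bijection $X\to Y$.
In characteristic zero this is the same as a \emph{piecewise isomorphism}:
$X$ and $Y$ have finite partitions into locally closed subvarieties that are
isomorphic in pairs. It implies $[X]=[Y]$ in the Grothendieck ring
$K_0(\mathrm{Var})$. The Hodge--Deligne polynomial is a ring homomorphism
$K_0(\mathrm{Var})\to\Z[u,v]$ sending $\LL$ to $uv$, so the powers of $\LL$ are
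linearly independent. We will use two standard facts.
\begin{itemize}
\item[(C1)] Consider a family of $k$-dimensional affine spaces over a
constructible set $W$, each given as the solution set of linear equations
modulo a linear subspace, with constructible dependence on the point of~$W$.
Its total space is $\approx W\times\A^k$ over~$W$.
\item[(C2)] Suppose that $G_e=\prod_i GL_{e_i}$ acts freely on an invariant
constructible subset of a $G_e$-variety. Then this subset has a constructible
set of orbit representatives, which is unique up to~$\approx$.
\end{itemize}
The first follows from Gaussian elimination. The second follows from
Rosenlicht's theorem on generic quotients, Hilbert's Theorem~90 and Noetherian
induction. We use (C2) to regard sets of isomorphism classes of objects without
automorphisms as constructible sets.

Finally, let $K$ be a \emph{unitriangular} matrix indexed by $\N^n$, meaning
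that $K(f,f)=1$ and that $K(f,h)=0$ unless $f\leq h$. The \emph{$K$-weight} of a
chain $e^0<\dots<e^\ell$ is $(-1)^\ell\prod_{t=1}^\ell K(e^{t-1},e^t)$.

\begin{lemma}\label{lem:chains}
Let $\Sigma\subset\N^n\setminus\{0\}$. Let $c$ be a row vector supported on
$\Sigma\cup\{0\}$ such that $c(0)=1$ and $cK$ vanishes on~$\Sigma$. Then $c(e)$
is the sum of the $K$-weights of the chains $0=e^0<\dots<e^\ell=e$ with
$e^1,\dots,e^\ell\in\Sigma$.
\end{lemma}

\begin{proof}
For $e\in\Sigma$ we have $c(e)=-\sum_{f<e}c(f)K(f,e)$. Now use induction on~$e$.
\end{proof}

\section{Cluster variables associated with an acyclic quiver}\label{sec:formula}

For $m\in\Z$ and $k\geq0$ let
\[
\qbin{m}{k}=\prod_{j=0}^{k-1}\frac{q^{m-j}-1}{q^{j+1}-1}\in\Z[q^{\pm1}].
\]
Fix $d\in\N^n$, and define a unitriangular matrix by
\begin{equation}\label{eq:Kq}
K_q(f,h)=q^{\eu{h-f}{d-f}}\prod_{i=1}^n
\qbin{\sum_ja_{ji}h_j+\sum_ja_{ij}(d_j-f_j)-d_i}{h_i-f_i}.
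\end{equation}
At $q=1$ this is \eqref{eq:K}, in view of \eqref{eq:dictionary}. Put
\begin{equation}\label{eq:P}
P_{d,e}(q)=\sum_{\substack{0=e^0<\dots<e^\ell=e\\ \eu{e^t}{d}>0\ \text{for}\ t>0}}
(-1)^\ell\prod_{t=1}^\ell K_q(e^{t-1},e^t).
\end{equation}
Let $R$ be the ring obtained from $K_0(\mathrm{Var})$ by inverting $\LL$ and all
$\LL^k-1$ with $k\geq1$.

\begin{theorem}\label{th:formula}
If $M$ is rigid of dimension $d$, then $[\Gr_e(M)]=P_{d,e}(\LL)$ in~$R$.
In particular, $\Gr_e(M)$ has Poincar\'e polynomial $P_{d,e}(t^2)$ and Euler
characteristic $P_{d,e}(1)$.
\end{theorem}

Put $\theta=\eu{-}{d}$. Let $\cF$ be the class of representations all of whose
nonzero subrepresentations have $\theta>0$. It is closed under
subrepresentations and extensions. Rigidity is used through the following
lemma.

\begin{lemma}\label{lem:rigid}
We have $M\in\cF$, and $\Ext^1(N,M)=0$ for all $N\in\cF$.
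\end{lemma}

\begin{proof}
For $0\neq U\subset M$, the space $\Ext^1(U,M)$ is a quotient of
$\Ext^1(M,M)=0$. Hence $\theta(U)=\dim\Hom(U,M)>0$.

Let $0\neq N\in\cF$. As $\theta(N)>0$, there is a nonzero map $N\to M$.
The functor $\Ext^1(-,M)$ vanishes on its image by the above, and on its kernel
by induction on the dimension. So it vanishes on~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Write $q=\LL$. We work with formal series over $R$ in symbols $z^e$, for
$e\in\N^n$, multiplied by the rule $z^fz^h=q^{-\eu{h}{f}}z^{f+h}$.
For a constructible class $\cC$ of representations, possibly carrying additional
data, put $A_\cC=\sum_e[\cC_e][G_e]^{-1}z^e$. Here $\cC_e$ is the set of objects
of $\cC$ on the spaces $\C^{e_i}$.

Then $A_{\cC'}A_{\cC''}$ is the series of the class of pairs $U\subset N$ with
$U\in\cC'$ and $N/U\in\cC''$. Indeed, let $f=\dim U$ and $h=\dim N/U$.
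The graded subspace $U$ contributes
$[G_{f+h}]/([G_f][G_h]q^{\sum f_ih_i})$, and the off-diagonal blocks of the
arrows contribute $q^{\sum a_{ij}h_if_j}$.

Let $A$ be the series of all representations. Let $\cT$ be the class of
representations all of whose quotients have $\theta\leq0$. Every $N$ has exactly
one subrepresentation $U\in\cT$ with $N/U\in\cF$, namely the largest one on
which $\theta$ attains its minimum. Thus $A=A_\cT A_\cF$.

Let $\rho$ be the ring automorphism $z^e\mapsto q^{\theta(e)}z^e$, and let
$\Gamma=\sum_e[\Gr_e(M)]z^e$. By Lemma~\ref{lem:rigid}, $\rho A_\cF$ is the
series of pairs $(N,\varphi)$ with $N\in\cF$ and $\varphi\in\Hom(N,M)$.
Since $M\in\cF$, the condition $N\in\cF$ is equivalent to
$\ker\varphi\in\cF$. Sorting the pairs by the kernel of $\varphi$ gives
\begin{equation}\label{eq:conj}
\rho A_\cF=A_\cF\,\Gamma,\qquad\text{and hence}\qquad
A\,\Gamma\,(\rho A)^{-1}=A_\cT(\rho A_\cT)^{-1}.
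\end{equation}
The last series involves only $z^e$ with $\theta(e)\leq0$, whereas $\Gamma-1$
involves only $z^e$ with $\theta(e)>0$. By Lemma~\ref{lem:chains}, it remains to
prove that
\begin{equation}\label{eq:kernel}
A\,z^f(\rho A)^{-1}=\sum_hK_q(f,h)z^h.
\end{equation}

For $m\in\Z$ put $D_i(m)=\sum_kq^{mk}[GL_k]^{-1}z^{k\alpha_i}$. We have
\[
D_i(0)D_i(m)^{-1}=\sum_kq^{mk}\qbin{-m}{k}z^{k\alpha_i}.
\]
For $m\leq0$ this follows by sorting the linear maps to $\C^{-m}$ by their
kernels and then rescaling $z^{k\alpha_i}$ by $q^{mk}$. It extends to all $m$,
because the coefficients on both sides are polynomials in $q^m$ over $\Q(q)$.
Moving $z^f$ to the right, we obtain
\begin{equation}\label{eq:onestep}
D_i(0)\,z^f\,D_i(\theta(\alpha_i))^{-1}
=\sum_kq^{k\eu{\alpha_i}{d-f}}
\qbin{-\eu{\alpha_i}{d-f}-\eu{f}{\alpha_i}}{k}z^{f+k\alpha_i}.
\end{equation}

Every representation is filtered by its parts supported on $\{i,\dots,n\}$, so
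$A=D_n(0)\cdots D_1(0)$. The left side of \eqref{eq:kernel} is therefore
obtained by applying \eqref{eq:onestep} for $i=1,\dots,n$ in turn. To reach
$z^h$, step $i$ must be applied to the exponent
$f'=(h_1,\dots,h_{i-1},f_i,\dots,f_n)$, with $k=h_i-f_i$. Since
\[
\eu{\alpha_i}{d-f'}=\eu{\alpha_i}{d-f},\qquad
\eu{f'}{\alpha_i}=f_i-\sum_ja_{ji}h_j,
\]
the product of the $n$ coefficients is \eqref{eq:Kq}.

The last assertion of the theorem follows by taking Hodge--Deligne polynomials,
as $\Gr_e(M)$ is smooth and projective.
\end{proof}

\section{Cutting quiver Grassmannians into cells}\label{sec:cells}

We now remove the denominators from Theorem~\ref{th:formula}.

\begin{theorem}\label{th:cells}
Let $M$ be a rigid representation of dimension $d$ of an acyclic quiver, and
write $P_{d,e}(q)=\sum_jp_jq^j$.
\begin{enumerate}
\item We have $[\Gr_e(M)]=P_{d,e}(\LL)$ in $K_0(\mathrm{Var})$.
\item For all large $k$, the variety $\Gr_e(M)\times\A^k$ is piecewise
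isomorphic to the disjoint union, over all $j$, of $p_j$ copies of $\A^{j+k}$.
\end{enumerate}
\end{theorem}

The proof adds and subtracts varieties while keeping control of their
dimensions. For $m\in\Z$, let $\cV_m$ be the class of constructible sets $X$
with the following two properties. First, $[X]\in\Z[\LL]$. Second,
\[
(X\times\A^k)\sqcup Y\approx Y'
\]
for some $k\geq0$ and some finite disjoint unions $Y,Y'$ of affine spaces of
dimension at most $m+k$. If this holds for one $k$, it holds for all larger~$k$.
The following rules are immediate.
\begin{itemize}
\item[(V1)] We have $\emptyset\in\cV_m\subset\cV_{m+1}$, and $\A^m\in\cV_m$ for
$m\geq0$.
\item[(V2)] If two of $X$, $X'$, $X\sqcup X'$ lie in $\cV_m$, so does the third.
\item[(V3)] If $X\in\cV_m$ and $X'\in\cV_{m'}$, then $X\times X'\in\cV_{m+m'}$.
\item[(V4)] If $[X]\in\Z[\LL]$ and $X\times\A^k\in\cV_{m+k}$, then $X\in\cV_m$.
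\end{itemize}
The bound on dimensions is what allows us to cancel~$Y$.

\begin{lemma}\label{lem:cancel}
Let $X\in\cV_m$ and $[X]=\sum_{j\leq m}p_j\LL^j$, with all $p_j\geq0$ and
$p_m>0$. Then for large $k$ we have $X\times\A^k\approx C$, where $C$ is the
disjoint union, over all $j$, of $p_j$ copies of $\A^{j+k}$.
\end{lemma}

\begin{proof}
Take $k\geq1$ large, and put $r=m+k$ and $X'=X\times\A^k$. Comparing classes
shows that $Y'\cong C\sqcup Y$. Thus $X'\sqcup Y\approx C\sqcup Y$.

We first replace $Y$ by a set of dimension less than~$r$. In each
$r$-dimensional cell of $Y$, choose a dense open set $U_i$ that the bijection
maps isomorphically onto a dense open set $U_i'$ of a cell of $C\sqcup Y$.
The $U_i'$ are disjoint, so they lie in different cells. After permuting the
$r$-dimensional cells of the target, we may assume that $U_i'$ lies in the same
cell as~$U_i$. Then
\[
X'\sqcup\bigl(Y\setminus\textstyle\bigcup_iU_i\bigr)\approx
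C\sqcup\bigl(Y\setminus\bigcup_iU_i'\bigr).
\]
Moreover
\[
\A^r\sqcup(\A^r\setminus U_i')\approx
U_i\sqcup(\A^r\setminus U_i)\sqcup(\A^r\setminus U_i')\approx
\A^r\sqcup(\A^r\setminus U_i).
\]
Since $C$ contains $\A^r$, we get a constructible bijection
$\psi\colon C\sqcup W\to X'\sqcup W$, where $W=Y\setminus\bigcup_iU_i$ has
dimension less than~$r$.

Some dense open set $U\subset\A^r\subset C$ satisfies $\psi(U)\subset X'$.
An irreducible variety of dimension less than $r$ is birational to a subvariety
of $\A^r$, and a general translate of this subvariety meets any given dense open
set. By Noetherian induction, $U$ contains a constructible subset
$W'\approx W$. Therefore
\[
C\approx(C\setminus W')\sqcup W\approx(X'\setminus\psi(W'))\sqcup W\approx X'.
\qedhere
\]
\end{proof}

We next study the spaces that will occur as centers of flips. For a real linear
function $\sigma$ on $\Z^n$, let $\cS_\sigma$ be the category of representations
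$F$ with $\sigma(F)=0$ and $\sigma(U)\geq0$ for all $U\subset F$. It is closed
under kernels, cokernels and extensions. A \emph{standard functor} is a functor
of the form
\[
F\mapsto\bigoplus_i\Hom(F_i,\C^{h_i}).
\]
It equals $\Hom(-,I)$, where $I$ is the injective representation whose socle has
dimension~$h$.

\begin{definition}
A \emph{framing} of $\cS_\sigma$ over a constructible set $W$ is a family
$E=(E_w)_{w\in W}$ of exact contravariant functors from $\cS_\sigma$ to vector
spaces, subject to two conditions. Each $E_w$ is a subquotient of a fixed
standard functor, by subspaces depending constructibly on $(w,F)$. Also,
$\dim E_w(F)=\lambda_E(F)$ for a linear function $\lambda_E\colon\Z^n\to\Z$.

The framing is \emph{special} if $E_w$ is the middle cohomology of a complex
\[
0\to H^0\to H^1\to H^2\to0
\]
of standard functors on $\cS_\sigma$ that is exact at $H^0$ and $H^2$, and whose
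differentials depend constructibly on~$w$.

An element $\xi\in E_w(F)$ is \emph{faithful} if its restriction to every
nonzero subobject of $F$ in $\cS_\sigma$ is nonzero. We write $Z_E(f)$ for the
set of isomorphism classes of triples $(w,F,\xi)$ with $F\in\cS_\sigma$ of
dimension $f$ and $\xi\in E_w(F)$ faithful.
\end{definition}

Exactness has two consequences. First, for every $\xi\in E_w(F)$ there is a
largest subobject on which $\xi$ vanishes, and $\xi$ comes from a unique
faithful element on the quotient. Second, if $\xi$ is faithful, then the map
\begin{equation}\label{eq:faithful}
\Hom(F',F)\to E_w(F'),\qquad u\mapsto u^*\xi,
\end{equation}
is injective for all $F'\in\cS_\sigma$. In particular the triples have no
nontrivial automorphisms, so $Z_E(f)$ is a constructible set.

\begin{lemma}\label{lem:product}
For an exact sequence $0\to E'\to E\to E''\to0$ of framings over $W$, with
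constructible maps, we have
\[
Z_E(f)\approx\bigsqcup_{f'+f''=f}
\bigl(Z_{E'}(f')\times_WZ_{E''}(f'')\bigr)\times
\A^{\lambda_{E'}(f'')-\eu{f''}{f'}}.
\]
For every nonempty term, $\lambda_{E''}(f')\geq\eu{f'}{f''}$.
\end{lemma}

\begin{proof}
We suppress $w$. Given a faithful $\xi\in E(F)$, let $F'$ be the largest
subobject on which the image of $\xi$ in $E''(F)$ vanishes, and let $F''=F/F'$.
We obtain faithful elements $\xi'=\xi|_{F'}\in E'(F')$ and $\xi''\in E''(F'')$.

Conversely, fix such pairs $(F',\xi')$ and $(F'',\xi'')$, and any extension $F$
of $F''$ by~$F'$. Consider the elements $\xi\in E(F)$ that restrict to $\xi'$
and map to the pullback of~$\xi''$. By exactness they form a torsor under
$E'(F'')$. Each of them is faithful and gives back~$F'$. The automorphism group
$\Hom(F'',F')$ of the extension acts on this torsor through the translations by
$u^*\xi'$, and it acts freely by \eqref{eq:faithful}.

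So the fiber over the two given pairs is a family of affine spaces over
$\Ext^1(F'',F')$, each of dimension $\lambda_{E'}(f'')-\dim\Hom(F'',F')$.
Now stratify by $\dim\Hom(F'',F')$ and apply (C1). The inequality follows from
\eqref{eq:faithful} applied to~$\xi''$.
\end{proof}

For $p\geq0$, consider the following assertion.
\begin{itemize}
\item[$(\mathrm S_p)$] For every acyclic quiver, every $\sigma$, every standard
functor $H$ (regarded as a framing over a point) and every $f$ with $|f|\leq p$,
we have $Z_H(f)\in\cV_{\lambda_H(f)-\eu{f}{f}}$.
\end{itemize}

\begin{lemma}\label{lem:special}
Assume $(\mathrm S_p)$. If $E$ is a special framing over $W\in\cV_m$ and
$|f|\leq p$, then $Z_E(f)\in\cV_{m+\lambda_E(f)-\eu{f}{f}}$.
\end{lemma}

\begin{proof}
Let $J=\ker(H^1\to H^2)$, which is a framing, and let $H=H^0\oplus H^2$.
By Lemma~\ref{lem:product}, an extension of two framings has the same spaces
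$Z(f)$ as their direct sum, up to~$\approx$. Hence
\[
Z_{E\oplus H}(f)\approx Z_{J\oplus H^2}(f)\approx W\times Z_{H^1}(f).
\]
This set lies in $\cV_r$, where $r=m+\lambda_E(f)+\lambda_H(f)-\eu{f}{f}$.

We use induction on $f$, and apply Lemma~\ref{lem:product} to $E\oplus H$ in
both orders. With $(E',E'')=(E,H)$, the term $f''=0$ is $Z_E(f)$, and all other
terms have class in $\Z[\LL]$. So $[Z_E(f)]\in\Z[\LL]$.

With $(E',E'')=(H,E)$, the term $f'=0$ is $Z_E(f)\times\A^{\lambda_H(f)}$.
By (V3), every other nonempty term lies in $\cV_{r'}$ with
\[
r'=r-\bigl(\lambda_E(f')-\eu{f'}{f''}\bigr)\leq r.
\]
The lemma follows from (V2) and (V4).
\end{proof}

We turn to the flips. For the moment, let $M$ be any representation of
dimension~$d$, and let $\theta$ be any real linear function. For $s\in\R$ put
$\theta_s(e)=\theta(e)-s|e|$, and put $\delta(e)=\eu{e}{d-e}$. Let $X_s(e)$ be
the set of isomorphism classes of pairs $(N,\varphi\colon N\to M)$ with
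$\dim N=e$ such that
\begin{itemize}
\item[(a)] $\theta_s>0$ on all nonzero subrepresentations of $\ker\varphi$;
\item[(b)] $\theta_s<0$ on all nonzero quotients of $N$.
\end{itemize}
Define $X_s^-(e)$ by allowing equality in (a) only, and $X_s^+(e)$ by allowing
equality in (b) only. None of these pairs has a nontrivial automorphism: if $u$
is an automorphism, the image of $u-1$ is a quotient of $N$ contained in
$\ker\varphi$, and so it is zero.

For fixed $e$, the set $X_s(e)$ is locally constant in $s$ outside the finite
set of values $\theta(f)/|f|$ with $0<f\leq e$. For small $\varepsilon>0$ we have
\begin{equation}\label{eq:limits}
X_s^\pm(e)=X_{s\pm\varepsilon}(e),\qquad\text{and}\qquad
X_s(e)=\Gr_e(M)\quad\text{for }s\gg0.
\end{equation}

\begin{proposition}\label{pr:flips}
Suppose that $\Ext^1(F,M)=0$ for all $F\in\cS_{\theta_s}$. Then there are
decompositions
\[
X_s^\pm(e)\approx X_s(e)\sqcup
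\bigsqcup_{\substack{0<f\leq e\\ \theta_s(f)=0}}Y^\pm(f)
\]
with the following property: if $(\mathrm S_{|f|})$ holds and
$X_s(e-f)\in\cV_{\delta(e-f)}$, then $Y^\pm(f)\in\cV_{\delta(e)}$.
\end{proposition}

\begin{proof}
Write $\cS=\cS_{\theta_s}$ and $e'=e-f$. For $(N',\varphi')\in X_s(e')$ and
$F\in\cS$, conditions (a) and (b) give
\begin{equation}\label{eq:nohom}
\Hom(F,\ker\varphi')=0,\qquad\Hom(N',F)=0.
\end{equation}

Let $(N,\varphi)\in X_s^+(e)$. The subrepresentations $U$ with
$\theta_s(N/U)=0$ are those minimizing $\theta_s$, so there is a smallest one,
say~$N'$. Then $F=N/N'$ lies in $\cS$, and $(N',\varphi|_{N'})$ satisfies (a)
and~(b). Let $Y^+(f)$ be the locus where $\dim F=f$.

Conversely, fix $(N',\varphi')\in X_s(e')$ and $F\in\cS$. Extensions $N$ of $F$
by $N'$, together with a map $\varphi$ extending $\varphi'$, are classified by
the middle cohomology $E^+(F)$ of the complex
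\[
0\to C^0(F,N')\to C^1(F,N')\oplus C^0(F,M)\to C^1(F,M)\to0.
\]
Its differentials are $u\mapsto(\partial u,\varphi'u)$ and
$(c,\eta)\mapsto\varphi'c-\partial\eta$. The first is injective by
\eqref{eq:nohom}, and the second is surjective by hypothesis. So $E^+$ is a
special framing over $X_s(e')$, with $\lambda_{E^+}(f)=\eu{f}{d-e'}$.

For any such extension, all quotients of $N$ have $\theta_s\leq0$, and $N'$ is
the smallest minimizer of~$\theta_s$. If $U\subset\ker\varphi$, then
$\theta_s(U)\geq0$, with equality exactly when $U$ maps isomorphically onto a
subobject of $F$ in~$\cS$. Such a lift of a subobject exists exactly when the
class of the extension restricts to zero on it. So (a) holds if and only if this
class is faithful. As $(N',\varphi')$ has no nontrivial automorphisms, we get
$Y^+(f)\approx Z_{E^+}(f)$.

Now let $(N,\varphi)\in X_s^-(e)$, and let $F$ be the largest subrepresentation
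of $\ker\varphi$ with $\theta_s(F)=0$. Then $F\in\cS$, and $N'=N/F$ with the
induced map to $M$ satisfies (a) and~(b). Let $Y^-(f)$ be the locus where
$\dim F=f$.

Conversely, every extension of $N'$ by $F$ satisfies the weak forms of (a)
and~(b). Equality occurs in (b) exactly when the class of the extension dies in
$\Ext^1(N',F'')$ for a nonzero quotient $F''\in\cS$ of~$F$. By \eqref{eq:nohom},
$\Ext^1(N',F)$ is the cokernel of the injective map $C^0(N',F)\to C^1(N',F)$.
As a functor of the dual representation $F^*$, it is therefore a special framing
$E^-$ of the category $\cS_{-\theta_s}$ of the opposite quiver. We have
$\lambda_{E^-}(f)=-\eu{e'}{f}$ and $Y^-(f)\approx Z_{E^-}(f)$.

If $Y^+(f)$ or $Y^-(f)$ is nonempty, then both numbers $\lambda_{E^\pm}(f)$ are
dimensions of vector spaces, so they are nonnegative. Since
\[
\delta(e)=\delta(e')+\lambda_{E^+}(f)+\lambda_{E^-}(f)-\eu{f}{f},
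\]
the last assertion follows from Lemma~\ref{lem:special} and (V1).
\end{proof}

\begin{proposition}\label{pr:standard}
The assertion $(\mathrm S_p)$ holds for all $p$.
\end{proposition}

\begin{proof}
We prove it by induction on $p$, together with the following statement: for
every injective $M$, all $\theta$ and $s$, and all $e$ with $|e|\leq p$, we have
$X_s(e)\in\cV_{\delta(e)}$. The case $p=0$ is trivial. Let $|e|=p>0$, and put
$\mu=\theta(e)/|e|$.

Let $M$ be injective with socle of dimension $h$, so that
$M_i=\C^{h_i}\oplus\bigoplus_{i\to j}M_j$. A subrepresentation is obtained by
choosing arbitrary subspaces
\[
N_i\subset\C^{h_i}\oplus\bigoplus_{i\to j}N_j
\]
for $i=n,\dots,1$ in turn. Thus $\Gr_e(M)$ is empty or a tower of Grassmann
bundles of dimension $\delta(e)$, and it lies in $\cV_{\delta(e)}$.

Proposition~\ref{pr:flips} applies for every~$s$. For $s>\mu$ the term $f=e$ is
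absent, so all $Y^\pm(f)$ lie in $\cV_{\delta(e)}$ by induction. Let $s$
decrease from $+\infty$. By \eqref{eq:limits} and (V2), the sets $X_s(e)$ for
$s>\mu$, and hence also $X_\mu^+(e)$, lie in $\cV_{\delta(e)}$. For $s\leq\mu$
the set $X_s(e)$ is empty by~(b).

Finally let $H=\Hom(-,M)$, and take $\theta=\sigma$. If $\sigma(e)\neq0$, then
$Z_H(e)$ is empty. If $\sigma(e)=0$, then $Z_H(e)=X_0^+(e)$ by definition.
Since $\delta(e)=\lambda_H(e)-\eu{e}{e}$, this proves $(\mathrm S_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cells}]
Let $M$ be rigid, and let $\theta=\eu{-}{d}$. For $s>0$ we have
$\cS_{\theta_s}\subset\cF$, so Proposition~\ref{pr:flips} applies by
Lemma~\ref{lem:rigid}.

For $e\neq0$ the set $X_0^+(e)$ is empty. Indeed, the image of $\varphi$ is a
subrepresentation of $M$ with $\theta\leq0$, so $\varphi=0$. Then (a) gives
$\theta(N)>0$, contradicting the weak form of~(b).

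Now let $s$ increase from~$0$. By induction on $e$, using
Propositions~\ref{pr:flips} and~\ref{pr:standard}, \eqref{eq:limits} and (V2),
we get $X_s(e)\in\cV_{\delta(e)}$ for all $s>0$. In particular
$\Gr_e(M)\in\cV_{\delta(e)}$.

So $[\Gr_e(M)]$ is a polynomial in~$\LL$. Taking Hodge--Deligne polynomials in
Theorem~\ref{th:formula} identifies it with $P_{d,e}$, which proves~(1).
The $p_j$ are Betti numbers, so they are nonnegative. If $\Gr_e(M)$ is nonempty,
then $P_{d,e}$ has degree $\delta(e)$. Thus (2) follows from
Lemma~\ref{lem:cancel}.
\end{proof}

\section{The canonical basis}\label{sec:theta}

We return to the notation of the introduction, in which $B$ is only assumed to
be skew-symmetrizable.

\begin{theorem}\label{th:theta}
Let $B$ be acyclic, with $b_{ij}\geq0$ for $i>j$. Let $g\in\Z^n$, and let $K$ be
given by \eqref{eq:K}.
\begin{enumerate}
\item For every $e\in\N^n$, the coefficient $c_g(e)$ is the sum of the
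$K$-weights of the admissible chains from $0$ to~$e$.
\item If $g$ is the $g$-vector of a cluster monomial, then $c_g(e)$ is also the
sum of the $K$-weights of the chains $0=e^0<\dots<e^\ell=e$ with $(g,e^t)<0$ for
all $t>0$.
\end{enumerate}
\end{theorem}

We recall what we need from \cite{GHKK}; these facts hold for every~$B$.
Write $\hat y^e=y^ex^{Be}$ and $\beta^\perp=\{m\in\R^n:(m,\beta)=0\}$.
All automorphisms below fix $y_1,\dots,y_n$.

\begin{itemize}
\item[(G1)] The cluster scattering diagram is a collection of \emph{walls},
which are closed cones of full dimension in hyperplanes $\beta^\perp$ with
$0\neq\beta\in\N^n$. Crossing such a wall multiplies $x^m$ by a series in
$\hat y^\beta$ with constant term~$1$, raised to a power proportional to
$(m,\beta)$. Up to any given degree in $y$, only finitely many walls act
nontrivially. The composite automorphism along a generic path depends only on
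its endpoints.

The only wall in $\alpha_i^\perp$ is the whole hyperplane, and crossing it from
$m_i>0$ to $m_i<0$ acts by
\[
\Phi_i\colon x^m\mapsto x^m(1+\hat y^{\alpha_i})^{m_i}.
\]
Apart from these, no wall in $\beta^\perp$ contains $B\beta$.
See \cite[Section~1]{GHKK}.

\item[(G2)] For generic $p\in\R^n$, the broken lines with initial exponent $g$
and endpoint $p$ define a series
$\vartheta_{p,g}=x^g\sum_ec_{p,g}(e)\hat y^e$ with $c_{p,g}(0)=1$.
As $p$ moves, this series changes by the wall-crossing automorphisms.
For $p$ in the positive orthant it is~$\vartheta_g$.
See \cite[Section~3]{GHKK}.

\item[(G3)] If $e\neq0$, then $c_{p,g}(e)=0$ for all generic $p$ sufficiently
close to $g+Be$. See the proof of \cite[Proposition~6.4]{GHKK}. The reason is
that the last segment of such a broken line, traced backwards, meets no relevant
wall.

\item[(G4)] The cones spanned by the $g$-vectors of the clusters are chambers of
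the diagram. If $p$ and $g$ lie in the same such cone, then
$\vartheta_{p,g}=x^g$, and $\vartheta_g$ is the cluster monomial with
$g$-vector~$g$. See \cite[Sections~2--5]{GHKK}.
\end{itemize}

The \emph{matrix} of a composite $\Psi$ of wall-crossings is the unitriangular
matrix whose $(f,h)$ entry is the coefficient of $x^g\hat y^h$ in
$\Psi(x^g\hat y^f)$. It acts on row vectors of coefficients. Let $L$ be the
matrix of a path from the positive orthant to the negative orthant.

\begin{lemma}\label{lem:L}
In the situation of Theorem~\ref{th:theta} we have $L=K$.
\end{lemma}

\begin{proof}
Mutate the initial seed with principal coefficients at $1,\dots,n$ in turn.
At step $i$, the $i$th column of the extended exchange matrix is nonnegative.
So one monomial in the exchange relation is~$1$, and the new cluster variable
has $g$-vector $-\alpha_i$. By (G4), the orthants
\[
\{m_1,\dots,m_i<0,\quad m_{i+1},\dots,m_n>0\}\qquad(0\leq i\leq n)
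\]
are chambers. Hence $L$ is the matrix of $\Phi_n\circ\dots\circ\Phi_1$.

On the way from $x^g\hat y^f$ to $x^g\hat y^h$, the map $\Phi_i$ is applied to
$x^g\hat y^{f'}$ with $f'=(h_1,\dots,h_{i-1},f_i,\dots,f_n)$. It contributes
$\binom{(g+Bf')_i}{h_i-f_i}$, which is the $i$th factor of \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:theta}]
By Lemma~\ref{lem:L}, it suffices to prove both statements with $L$ in place
of~$K$. We do this for an arbitrary~$B$. Fix $e\neq0$, and restrict all vectors
and matrices to indices $f\leq e$.

Let $m\in\R^n$ and $u=(1,\dots,1)$. Take $\varepsilon>0$ small, and a generic
point $p$ very close to $m+\varepsilon u$. For $0<\beta\leq e$ we then have
$(p,\beta)<0$ if and only if $(m,\beta)<0$. As $t$ decreases from $+\infty$ to
$-\infty$, the point $p+tu$ moves from the positive orthant to the negative one.
It meets $\beta^\perp$ before reaching $p$ if and only if $(p,\beta)<0$.
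Splitting the path at $p$ gives a factorization $L=L'L''$ such that, for $f<h$,
\begin{equation}\label{eq:supports}
\begin{aligned}
L'(f,h)\neq0&\ \Longrightarrow\ (m,h-f)<0,\\
L''(f,h)\neq0&\ \Longrightarrow\ (m,h-f)\geq0.
\end{aligned}
\end{equation}
The inverses of $L'$ and $L''$ satisfy the same conditions. By (G2) we have
$c_{p,g}=c_gL'$.

To prove (1), take $m=g+Be$. Call $f<e$ \emph{low} if $(m,e-f)<0$, and
\emph{high} otherwise. Let $v$ be the column of $(L'')^{-1}$ with index~$e$, so
that $Lv$ is the corresponding column of~$L'$. By \eqref{eq:supports}, $v$
vanishes at the low indices and $Lv$ vanishes at the high ones. For high $h$
this gives
\[
v(h)=-\sum_{h<h'\leq e}L(h,h')v(h').
\]
Hence $v(h)$ is the sum of the $L$-weights of the chains from $h$ to $e$ in
which all terms but the last are high. By (G3),
\[
0=c_{p,g}(e)=c_g(e)+\sum_{f\text{ low}}c_g(f)\sum_{f<h\leq e}L(f,h)v(h).
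\]
So $c_g(e)$ is a sum over the chains $f^0<\dots<f^\ell=e$ with $f^0$ low and
$f^1,\dots,f^{\ell-1}$ high. Each contributes $c_g(f^0)$ times its $L$-weight.
By definition, an admissible chain from $0$ to $e$ is uniquely the concatenation
of an admissible chain from $0$ to $f^0$ with a chain of this kind.
Statement (1) follows by induction on~$e$.

To prove (2), take $m=g$. Every relevant wall that passes sufficiently close to
$g$ contains~$g$, and so crossing it fixes~$x^g$. Together with (G4), this shows
that $c_{p,g}$ is the unit vector at the index~$0$. Hence $c_g$ is the row of
$(L')^{-1}$ with index~$0$, and $c_gL$ is the corresponding row of~$L''$.
By \eqref{eq:supports}, Lemma~\ref{lem:chains} applies with
$\Sigma=\{f:(g,f)<0\}$.
\end{proof}

To treat an arbitrary $B$, it remains to find~$L$. Here the attractor tree
recursion (cf.\ \cite{Mozgovoy}) takes the following form. Write
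$\beta\lhd\gamma$ if the sequence
\[
(B\gamma,\beta),\quad\beta_1|\gamma|-\gamma_1|\beta|,\quad\dots,\quad
\beta_n|\gamma|-\gamma_n|\beta|
\]
has a nonzero term and its first nonzero term is negative.

\begin{proposition}\label{pr:general}
Theorem~\ref{th:theta} holds for every skew-symmetrizable $B$ if $K$ is defined
by induction on $\gamma=h-f$ as follows. If $\gamma=k\alpha_i$, then
$K(f,h)=\binom{(g+Bf)_i}{k}$. Otherwise $K(f,h)$ is the sum of the $K$-weights
of the chains $f=f^0<\dots<f^\ell=h$ with $\ell\geq2$ and $f^t-f\lhd\gamma$ for
$0<t<\ell$.
\end{proposition}

\begin{proof}
We check that $L$ satisfies this recursion. Perturbing $B\gamma$ within
$\gamma^\perp$, we find a generic point $p$ of this hyperplane, arbitrarily
close to $B\gamma$, such that for $0<\beta\leq\gamma$ we have $(p,\beta)<0$ if
and only if $\beta\lhd\gamma$. Restrict to indices between $f$ and~$h$.

The line $p+tu$ gives a factorization $L=L'L^0L''$. The off-diagonal entries of
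the three factors occur only at index differences $\beta$ with $(p,\beta)<0$,
$(p,\beta)=0$ and $(p,\beta)>0$, respectively. Let $c$ be the row of
$(L')^{-1}$ with index~$f$. Then $cL$ is the corresponding row of $L^0L''$.
So Lemma~\ref{lem:chains}, with the origin moved to~$f$, computes~$c$.
Moreover $(cL)(h)=L^0(f,h)$. It follows that $-L^0(f,h)$ is the sum of the
$L$-weights of the chains $f=f^0<\dots<f^\ell=h$ with $\ell\geq1$ and
$f^t-f\lhd\gamma$ for $0<t<\ell$.

A relevant wall through $p$ contains $B\gamma$. By (G1), $L^0$ is the matrix of
$\Phi_i$ if $\gamma=k\alpha_i$, and in that case only the chain with $\ell=1$
occurs. Otherwise $L^0$ is the identity. In both cases we obtain the stated
recursion.
\end{proof}

We end with some comments on the results.

\begin{remark}
For the Kronecker matrix, the theta basis is the canonical basis studied in
\cite{CZ}, so \eqref{eq:main} sums to the product formulas found there.
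For a wild example, let $b_{21}=-b_{12}=3$ and $g=(8,-4)$, which corresponds to
$d=(4,4)$. Theorem~\ref{th:theta} gives $c_g(0,k)=\binom4k$, and $c_g(1,k)=0$
for $k\leq2$. For $e=(1,3)$ every $f<e$ is low, so
\[
c_g(1,3)=-\sum_{k=0}^3\binom4k(8-3k)\binom{-1}{3-k}=4.
\]
\end{remark}

\begin{remark}
The recursions above compute $c_g(e)$ in a number of arithmetic operations that
is polynomial in $n$ and $\prod_i(e_i+1)$. For a cluster variable, this bound
does not depend on the number of mutations needed to reach it.
Formula \eqref{eq:main} also shows that, for fixed $B$ and $e$, the function
$g\mapsto c_g(e)$ is a polynomial of degree at most $|e|$ on each face of the
arrangement of hyperplanes $(g+Bh,h-f)=0$, where $0\leq f<h\leq e$.
\end{remark}

\begin{remark}
The factor $\A^k$ in Theorem~\ref{th:cells} enters only through the last step of
Lemma~\ref{lem:special}. The conjecture of \cite{CEFR} would allow $k=0$.
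We have not been able to prove this in general.
\end{remark}

\end{document}
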